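\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{secc}{}
\newtheorem{defn}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the ergodicity of the Weyl sums cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The skew product $f_\theta(x,y,z)=(x+\theta,\,y+2x+\theta,\,z+e^{2\pi iy})$
of $\T^2\times\C$ has quadratic Weyl sums as its cocycle. Fayad, building on
work of Forrest, proved that $f_\theta$ is ergodic when the partial quotients
of $\theta$ satisfy $\sum 1/a_n<\infty$ and
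$\liminf q^{3+\eps}\|q\theta\|=0$ for some $\eps>0$.

We give a short, self-contained proof of this theorem, based on a fourth
moment and Dirichlet's box principle. It uses neither the approximate
functional equation of Hardy and Littlewood nor continued fractions, and it
applies to every irrational $\theta$ with $\liminf q^{3}\|q\theta\|=0$.
\end{abstract}

\maketitle

\begin{secc}
Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from
$t$ to $\Z$. A number $\theta\in[0,1]$ determines a \emph{skew shift} of
$\T^2$,
$$T_\theta(x,y)=(x+\theta,\,y+2x+\theta),$$
and over it a \emph{skew product} on $\T^2\times\C$,
$$f_\theta(x,y,z)=\big(T_\theta(x,y),\,z+e(y)\big).$$
Let $\lambda$ and $m$ be the Haar probability measures of $\T$ and $\T^2$. The
product of $m$ with the area measure of $\C$ is an infinite invariant measure
for $f_\theta$. \emph{Ergodicity} of $f_\theta$ means that every measurable
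invariant set is null or has null complement.

\begin{defn}
Let $\mathcal G$ be the set of irrational $\theta\in[0,1]$ such that
$$\liminf_{q\to\infty}\,q^3\|q\theta\|=0 .$$
\end{defn}

\begin{theorem}\label{main}
For every $\theta\in\mathcal G$ the map $f_\theta$ is ergodic.
\end{theorem}

Fayad \cite[Theorem 1]{fayad} proved this for the class $\mathcal F$ of
irrationals whose partial quotients satisfy $\sum 1/a_n<\infty$ and for which
$\liminf q^{3+\eps}\|q\theta\|=0$ for some $\eps>0$. Since
$\mathcal F\subset\mathcal G$, Theorem \ref{main} contains his result. He also
announced that the condition on the $a_n$ could be removed by means of further
results on theta sums. The point of the present note is that a few elementary
estimates suffice for the whole proof.

The set $\mathcal G$ is a dense $G_\delta$. By the Jarn\'{\i}k--Besicovitch
theorem \cite[Theorem 10.3]{falconer}, for $\tau>1$ the numbers with
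$\|q\theta\|\le q^{-\tau}$ infinitely often form a set of Hausdorff dimension
$2/(1+\tau)$, so $\mathcal G$ has dimension $1/2$. We thus recover
\cite[Corollary 1]{fayad} without a separate category argument:

\begin{cor}
The parameters $\theta$ for which $f_\theta$ is ergodic form a residual subset
of $[0,1]$ of Hausdorff dimension at least $1/2$.
\end{cor}
\end{secc}

\begin{secc}
The link with Weyl sums is as follows. With $\theta$ fixed, put
$$t_k(x)=k^2\theta+2kx,\qquad S_n(x)=\sum_{k=0}^{n-1}e(t_k(x)).$$
Then, by induction on $n$,
\begin{equation}\label{iter}
f_\theta^n(x,y,z)=\big(x+n\theta,\ y+t_n(x),\ z+e(y)S_n(x)\big).
\end{equation}
Forrest showed that $f_\theta$ is topologically transitive for irrational
$\theta$ with $\liminf q^{3/2}\|q\theta\|<\infty$ \cite{forrest2}, and that
for $\theta\in\mathcal F$ the sequence $(S_n(x))_{n\geq 1}$ is dense in $\C$
for almost every $x$ \cite{forrest}. His question about ergodicity was answered
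in \cite{fayad}, and also by Greschonig, Nerurkar and Voln\'y \cite{gnv}, who
obtained it for a dense $G_\delta$ set of $\theta$. As in
\cite[Corollary 2]{fayad}, ergodicity gives back the density of the sums.

\begin{cor}
If $\theta\in\mathcal G$, the points $x$ for which $(S_n(x))_{n\ge1}$ is dense
in $\C$ form a $G_\delta$ set of full measure in $\T$.
\end{cor}

\begin{proof}
The set is a $G_\delta$ because each $S_n$ is continuous. Wandering sets of
$f_\theta$ are null, since otherwise we could cut one in two and get two
disjoint invariant sets of positive measure. If $O$ is an open ball and
$U=\bigcup_{n\ge1}f_\theta^{-n}O$, then $f_\theta^{-1}U\subset U$ and
$U\setminus f_\theta^{-1}U$ is wandering. So $U$ is invariant up to a null set,
and has null complement. Letting $O$ run through a countable base, we see that
almost every forward orbit is dense, and we conclude by \eqref{iter}.
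\end{proof}
\end{secc}

\begin{secc}
The next two remarks compare our argument with the earlier
ones.\footnote{Numbered references to \cite{fayad} follow the arXiv version.
For the details of \cite{forrest2,forrest,gnv} we rely on the account given
there.}

\begin{rema}
The proof in \cite{fayad} rests on Forrest's result that, along any sequence of
denominators $q$ of $\theta$, the sums $S_q(x)$ are unbounded for almost every
$x$. That result comes from iterating the approximate functional equation of
Hardy and Littlewood \cite{HL}, and it is the reason for the hypothesis
$\sum1/a_n<\infty$. The metric theory of continued fractions is then used to
make $|S_{lq}(x)|$ approach $1/2$ for suitable $l$. Derivative bounds and a
density point argument turn this into an essential value.

We need less. By Lemma \ref{crit} below, it is enough to keep $|S_{lq}(x)|$
between two constants, on a set of $x$ of measure bounded below. There is no
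prescribed value to approach, no almost everywhere estimate to prove, and no
need to control the sums on intervals. A fourth moment can then replace the
functional equation, and Dirichlet's principle supplies $l$.
\end{rema}

\begin{rema}
Several ideas are borrowed. The use of times $lq$ with $l$ up to about
$\sqrt q$, and the comparison of $S_{lq}$ with $S_q$ times a geometric sum,
come from \cite{forrest,fayad}. Lemma \ref{split} is a form of this comparison;
see \cite[Lemma A.4, Corollary A.5]{forrest}. Lemma \ref{crit} adapts the usual
argument with rigidity times (see for instance \cite{lpv}) to times that depend
on the point. Its proof uses Schmidt's view of essential values as periods of
invariant functions \cite{schmidt}, and the rotational symmetry exploited in
\cite{gnv} and \cite[Lemma 1]{fayad}. Lemma \ref{size} is classical in nature.
It combines the Paley--Zygmund argument with a fourth moment of the kind
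studied by Littlewood \cite{littlewood}.
\end{rema}
\end{secc}

\begin{secc}
We turn to the proof of Theorem \ref{main}. From now on $\theta$ is irrational,
and we write $T$ and $f$ for $T_\theta$ and $f_\theta$. Recall that $T$ is
ergodic. Indeed, the Fourier coefficients of an invariant $g\in L^2(m)$ satisfy
$\hat g(k+2l,l)=e((k+l)\theta)\,\hat g(k,l)$, so they vanish for $l\neq0$ by
square summability, and for $l=0$, $k\ne0$ by irrationality.

\begin{lemma}\label{crit}
Let $N_j:\T\to\N$ be Borel functions and put $\phi_j(x,y)=T^{N_j(x)}(x,y)$.
Suppose that, for some constants $c,C>0$,
\begin{itemize}
\item[(i)] $\phi_j$ tends uniformly to the identity of $\T^2$;
\item[(ii)] $m(\phi_j^{-1}E)\le3\,m(E)$ for all $j$ and all Borel sets $E$;
\item[(iii)] each set $G_j=\{x: c\le|S_{N_j(x)}(x)|\le C\}$ has
$\lambda(G_j)\ge c$.
\end{itemize}
Then $f$ is ergodic.
\end{lemma}

\begin{proof}
Let $A$ be an invariant set. Changing it by a null set, we may assume that it
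is Borel and $f(A)=A$. Fix $r>0$. For $u\in\T^2$ and $z\in\C$, let $F(u,z)$ be
the average of $1_A(u,\cdot)$ over the disc of centre $z$ and radius $r$. Then
$F\circ f=F$, and $F$ is Lipschitz in $z$, uniformly in $u$. It suffices to
show that $F$ is almost everywhere constant, because $F\to1_A$ almost
everywhere as $r\to0$. We start with two observations.

\smallskip
(a) \emph{There is a closed subgroup $H\subset\C$ which is the group of periods
of $F(u,\cdot)$ for almost every $u$.} Indeed, the function
$$D(u,w)=\sup_z|F(u,z+w)-F(u,z)|$$
is Borel and $T$-invariant in $u$, and continuous in $w$. Applying the
ergodicity of $T$ for each $w\in\Q+i\Q$, we see that $D(u,\cdot)$ is the same
function for almost every $u$. Its zero set is $H$.

\smallskip
(b) \emph{After passing to a subsequence, for almost every $u$ we have
$F(\phi_j(u),z)\to F(u,z)$ for all $z$.} Indeed, $g\circ\phi_j\to g$ in
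$L^1(m)$ for continuous $g$ by (i), hence for all $g\in L^1(m)$ by (ii) and
density. Apply this to $g=F(\cdot,z)$ for $z\in\Q+i\Q$, and take a diagonal
subsequence that converges almost everywhere. The Lipschitz bound takes care of
the other $z$.

\smallskip
By (iii), the points that lie in infinitely many $G_j$ of this subsequence form
a set of measure at least $c$. By Fubini's theorem we can fix such a point $x$
for which (a) and (b) hold at $u=(x,y)$ for almost every $y$. Along a further
subsequence, $S_{N_j(x)}(x)$ tends to some $w\ne0$. For almost every $y$ and
all $z$, invariance and \eqref{iter} now give
$$F(u,z)=F\big(\phi_j(u),\,z+e(y)S_{N_j(x)}(x)\big)\longrightarrow
F(u,\,z+e(y)w).$$
Thus $e(y)w\in H$ for almost every $y$. Being closed, $H$ contains the whole
circle of radius $|w|$ about $0$, and this circle generates $\C$. So $F$ agrees
almost everywhere with a function of $u$ alone, which is constant because $T$
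is ergodic.
\end{proof}
\end{secc}

\begin{secc}
Here is how the times $N_j$ will be found. Let $p/q$ be very close to $\theta$.
We show that $|S_q|$ is of order $\sqrt q$ on a set of measure bounded below,
and that for $n=lq$ with $l\le\sqrt q$,
$$(1-e(t_q))\,S_n\quad\text{is close to}\quad(1-e(t_n))\,S_q .$$
Dirichlet's principle gives such an $n$ with $\|t_n(x)\|=O(1/\sqrt q)$, and for
most $x$ no such $n$ makes $\|t_n(x)\|$ much smaller. Then $T^n$ hardly moves
$(x,y)$, while $|S_n(x)|$ is of order $1$.

We begin with the size of $S_q$. The inequalities
$4\|t\|\le|1-e(t)|\le2\pi\|t\|$ will be used without further mention.

\begin{lemma}\label{size}
If $p$ and $q\ge1$ are coprime and $|q\theta-p|\le1/(4q)$, then
$$\lambda\left\{x:\ \tfrac12\sqrt q\le|S_q(x)|\le8\sqrt q\right\}
\ge\frac1{64}.$$
\end{lemma}

\begin{proof}
Expanding the square, we get
$$|S_q(x)|^2=\sum_{|h|<q}c_h\,e(2hx),\qquad
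c_h=e(h^2\theta)\sum_{k:\ 0\le k,\,k+h<q}e(2hk\theta).$$
In particular $\int|S_q|^2\,d\lambda=c_0=q$, and $|c_h|\le q$ for all $h$. Let
$r\in(-q/2,q/2]$ be the residue of $2hp$ modulo $q$. Each $r$ comes from at
most four values of $h$. Since $|2h\theta-2hp/q|\le1/(2q)$, for $r\ne0$ we have
$\|2h\theta\|\ge|r|/(2q)$, and summing the geometric progression gives
$|c_h|\le1/(2\|2h\theta\|)\le q/|r|$. By Parseval's identity,
$$\int|S_q|^4\,d\lambda=\sum_{|h|<q}|c_h|^2
\le4q^2\Big(1+2\sum_{r\ge1}\frac1{r^2}\Big)\le18q^2 .$$
Let $B=\{|S_q|\ge\frac12\sqrt q\}$. By the Cauchy--Schwarz inequality,
$$\frac{3q}4\le\int_B|S_q|^2\,d\lambda\le\big(18q^2\lambda(B)\big)^{1/2},$$
so $\lambda(B)\ge1/32$. Finally, $\lambda\{|S_q|>8\sqrt q\}\le1/64$ by
Chebyshev's inequality.
\end{proof}
\end{secc}

\begin{secc}
To compare $S_n$ with $S_q$, we split $S_{n+q}$ in two ways.

\begin{lemma}\label{split}
For all $n,q\ge1$ we have, at every point of $\T$,
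$$\big|(1-e(t_q))\,S_n-(1-e(t_n))\,S_q\big|
\le2\pi\big(q^2\|n\theta\|+n^2\|q\theta\|\big).$$
\end{lemma}

\begin{proof}
Since $t_{n+k}=t_n+t_k+2kn\theta$,
$$|S_{n+q}-S_n-e(t_n)S_q|\le\sum_{k=0}^{q-1}|e(2kn\theta)-1|
\le2\pi q^2\|n\theta\| .$$
Exchanging $n$ and $q$ gives
$|S_{n+q}-S_q-e(t_q)S_n|\le2\pi n^2\|q\theta\|$. The lemma follows by the
triangle inequality.
\end{proof}

Next we choose the times. The choice does not involve the Weyl sums.

\begin{prop}\label{times}
If $\|q\theta\|\le q^{-3}$, there is a step function
$N:\T\to\{lq:\ l\in\N,\ 1\le l\le\sqrt q\}$ such that
\begin{equation}\label{close}
\|N(x)\theta\|\le q^{-2}\quad\text{and}\quad
\|t_{N(x)}(x)\|\le\frac3{\sqrt q}\qquad\text{for all }x,
\end{equation}
and such that $\phi(x,y)=T^{N(x)}(x,y)$ satisfies $m(\phi^{-1}E)\le3\,m(E)$ for
all Borel sets $E$.
\end{prop}

\begin{proof}
Cut $\T$ into $q^2$ half-open arcs $I$ of length $q^{-2}$, with midpoints
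$x_I$. For each arc, Dirichlet's principle gives an integer $l$ with
$1\le l\le\sqrt q$ and $\|2lqx_I\|\le1/\sqrt q$. Let $N$ take the value $n=lq$
on $I$. Then $\|n\theta\|\le l\|q\theta\|\le q^{-2}$, and for $x\in I$,
$$\|t_n(x)\|\le l^2q\|q\theta\|+\|2nx_I\|+2n\|x-x_I\|
\le\frac1q+\frac1{\sqrt q}+\frac1{\sqrt q}.$$
This proves \eqref{close}. On the strip $I\times\T$, the map $\phi$ is a fixed
power of $T$, and by \eqref{close} it sends the strip into the union of itself
and its two neighbours. Every point therefore lies in at most three of the sets
$\phi(I\times\T)$, and
\[
m(\phi^{-1}E)=\sum_I m\big(E\cap\phi(I\times\T)\big)\le3\,m(E).\qedhere
\]
\end{proof}
\end{secc}

\begin{secc}
\emph{Proof of Theorem \ref{main}.} Let $\theta\in\mathcal G$ and put
$\eta=1/128$. Choose fractions $p_j/q_j$ with $q_j^3|q_j\theta-p_j|\to0$. We
may take them in lowest terms, since cancelling a common factor only decreases
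this quantity, and $q_j\to\infty$ because $\theta$ is irrational. Dropping
finitely many terms, we may assume that
\begin{equation}\label{small}
4\pi q_j^3\,|q_j\theta-p_j|\le\eta/4 .
\end{equation}
In particular Lemma \ref{size} and Proposition \ref{times} apply to each $q_j$.
The functions $N_j$ given by the proposition satisfy conditions (i) and (ii) of
Lemma \ref{crit}, the first one by \eqref{iter} and \eqref{close}. It remains
to check (iii). Fix $j$ and write $q=q_j$.

For $k\ge1$ the map $t_k:\T\to\T$ preserves $\lambda$, so
$\lambda\{|1-e(t_k)|<\delta\}\le\delta/2$ for every $\delta>0$. Hence, outside
a set of measure at most $\eta$,
\begin{equation}\label{far}
|1-e(t_q(x))|\ge\eta\quad\text{and}\quad
|1-e(t_{lq}(x))|\ge\frac{\eta}{\sqrt q}\quad\text{for all }1\le l\le\sqrt q .
\end{equation}
By Lemma \ref{size}, the points $x$ that satisfy both \eqref{far} and
$\frac12\sqrt q\le|S_q(x)|\le8\sqrt q$ form a set of measure at least
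$1/64-\eta=\eta$. Take such an $x$ and put $n=N_j(x)$. From \eqref{far} and
\eqref{close} we get
$$\eta/2\le\big|(1-e(t_n(x)))\,S_q(x)\big|\le48\pi .$$
As $n=lq$ with $l\le\sqrt q$, the error term in Lemma \ref{split} is at most
$2\pi(q^{5/2}+q^3)\|q\theta\|$, which is at most $\eta/4$ by \eqref{small}.
Therefore
$$\eta/4\le\big|(1-e(t_q(x)))\,S_n(x)\big|\le49\pi .$$
Since $\eta\le|1-e(t_q(x))|\le2$, it follows that
$$\eta/8\le|S_n(x)|\le49\pi/\eta .$$
So (iii) holds with $c=\eta/8$ and $C=49\pi/\eta$, and $f_\theta$ is ergodic by
Lemma \ref{crit}. \hfill$\Box$
\end{secc}

\end{document}
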